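\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\sspan}{span}
\DeclareMathOperator{\Autgr}{Aut_{gr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Actions of Pointed Hopf Algebras on Noetherian Down-Up Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the inner faithful, homogeneous actions of finite-dimensional pointed Hopf algebras on noetherian graded down-up algebras. For every non-semisimple $H$ in the classification, we show that the invariant ring $A^H$ is Cohen--Macaulay, and we decide exactly when it is commutative, Artin--Schelter regular, or Artin--Schelter Gorenstein. For Taft algebras the Gorenstein criterion is a single congruence. This completes a theorem of Crawford, Gaddis, and Won, and proves two predictions which they made from computations.
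\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.

Two basic questions of invariant theory ask when a ring of invariants is regular and when it is Gorenstein. For finite groups acting on polynomial rings they are answered by the theorems of Shephard--Todd--Chevalley and Watanabe. Much of this theory survives when a semisimple Hopf algebra acts on an Artin--Schelter (AS) regular algebra. For instance, trivial homological determinant still forces the invariants to be AS Gorenstein \cite{JZ,KKZ09}. Without semisimplicity there is no averaging operator, and progress has come from particular families of actions \cite{CWZ,CG,GW}.

The algebras in this paper are the noetherian graded \emph{down-up algebras} $A=A(\alpha,\beta)$ of Benkart and Roby \cite{BR}. Here $\beta\neq0$, and $A$ has generators $u,v$ and relations
\[
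r_1=v^2u-\alpha vuv-\beta uv^2,\qquad r_2=vu^2-\alpha uvu-\beta u^2v .
\]
Group actions and coactions on $A$ are studied in \cite{KK,KKZ15,CKZ}, and Hopf actions for $\beta$ not a root of unity in \cite{LMZ}. The closest work to ours is that of Crawford, Gaddis, and Won \cite{CGW}. They classified the actions of Taft algebras on $A$ and determined when the invariants are commutative and when they are AS regular. Their actions form two families. For one family they characterised the AS Gorenstein property. For the other they found three sufficient conditions, together with computed examples which those conditions do not explain.

We settle the remaining Taft case, and then answer all of these questions for every non-semisimple finite-dimensional pointed Hopf algebra. To state the results, let $\gamma_1,\gamma_2$ be the roots of $t^2-\alpha t-\beta$, and put
\[
s=\gamma_2/\gamma_1,\qquad \omega=s^2,\qquad \rho=\diag(s,s^{-1}),\qquad \rho'=\diag(1,\omega).
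\]
Matrices are written in the basis $u,v$ and regarded as automorphisms of $A$. Let
\begin{equation}\label{eq:gh}
g_1=\gamma_2^{-1}\rho,\qquad g_2=\gamma_1^{-1}\rho^{-1},\qquad h_1=\gamma_2\rho,\qquad h_2=\gamma_1\rho^{-1}.
\end{equation}
For $i=1,2$ there are a $g_i$-derivation $x_i$ and an $h_i$-derivation $y_i$ of $A$ with
\[
x_i(u)=0,\quad x_i(v)=u,\qquad y_i(u)=v,\quad y_i(v)=0 .
\]
Write $\cD_g$ for the span of those of the four maps whose associated automorphism is $g$. Let $N$ and $n$ be the orders of $s$ and $\omega$. When these are finite, $N=n$ if $N$ is odd, and $N=2n$ otherwise.

\begin{defn}\label{def:adm}
Suppose that $\gamma_1,\gamma_2$ are roots of unity and $\omega\neq1$. An \emph{admissible pair} $(G,X)$ consists of a finite group $G\leqslant\Autgr(A)$ and a nonzero space $X=\bigoplus_{g\in G}X_g$, with $X_g\subseteq\cD_g$, which is stable under conjugation by $G$. If $N\neq4$, we also require that $X$ contains neither $\{x_1,y_2\}$ nor $\{x_2,y_1\}$.
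\end{defn}

Each admissible pair determines an explicitly presented pointed Hopf algebra $H(G,X)$; see Definition \ref{def:H}. Since semisimple pointed Hopf algebras are group algebras, the following result accounts for all remaining pointed actions.

\begin{thm}\label{thm:A}
A non-semisimple finite-dimensional pointed Hopf algebra can act inner faithfully and homogeneously on $A$ if and only if $\gamma_1,\gamma_2$ are roots of unity and $\gamma_1\neq\pm\gamma_2$. In that case, such actions correspond bijectively to admissible pairs, up to isomorphisms of Hopf algebras compatible with the action. The pair $(G,X)$ corresponds to $H(G,X)$, which has dimension $n^{\dim X}|G|$.
\end{thm}

Exchanging $\gamma_1$ with $\gamma_2$, or $u$ with $v$, permutes the four skew derivations. We call these operations \emph{relabelling}. If $N\neq4$ then, after relabelling, $X$ has basis $\{x_1\}$, $\{x_1,x_2\}$, or $\{x_1,y_1\}$; the last gives small quantum groups of type $\mathfrak{sl}_2$. If $N=4$, then $X$ may have dimension up to four, $G$ may be nonabelian, and skew primitive elements need not be nilpotent.

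The invariants are controlled by a finite group $\Gamma\supseteq G$. Relabel so that $X$ contains an element of $\cD_{g_1}$ in which $x_1$ has nonzero coefficient, and set
\[
\Gamma=\begin{cases}
G & \text{if }\dim X=1\quad(\text{type I}),\\
\langle G,\rho\rangle & \text{if }X=\sspan\{x_1,y_1\}\quad(\text{type II}),\\
\langle G,\rho,\rho'\rangle & \text{otherwise}\quad(\text{type III}).
\end{cases}
\]
Define
\begin{equation}\label{eq:de}
d=\#\{\zeta\mid \zeta^n=1,\ \diag(1,\zeta)\in\Gamma\},\qquad
e=\#\{\zeta\mid \zeta^N=1,\ \diag(\zeta,\zeta^{-1})\in\Gamma\}.
\end{equation}
Put $e^*=e$ if $N$ is odd, and $e^*=\max\{e,2\}$ if $N$ is even. For diagonal $g$, write $g(u)=\chi(g)u$.

\begin{thm}\label{thm:B}
Let $H=H(G,X)$ for an admissible pair $(G,X)$.
\begin{enumerate}
\item $A^H$ is a noetherian AS Cohen--Macaulay domain of dimension three.
\item $A^H$ is commutative if and only if $N$ is odd or $-I\in\Gamma$. This always holds if $\dim X\geqslant2$.
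\item $A^H$ is AS regular if and only if $N$ is odd and $|\Gamma|=de$. It is then the polynomial ring $\kk[u^e,(vu-\gamma_1uv)^d,v^n]$.
\item $A^H$ is AS Gorenstein if and only if
\begin{equation}\label{eq:gor}
\det(g)^{\,n+d}=\chi(g)^{\,N-e^*}\qquad\text{for all }g\in\Gamma .
\end{equation}
In types \textup{II} and \textup{III} we have $e^*=N$, and the right-hand side is to be read as $1$.
\end{enumerate}
\end{thm}

By \cite[Theorem 1.1]{CGW}, the actions of the Taft algebra $T=T_n$ are those with $X=\kk x_1$ and $G$ generated by $g_1=\diag(\omega^{k+1},\omega^k)$, where $0\leqslant k\leqslant n-1$. Our $s$ is denoted $\sqrt\omega$ there. For $N=n$, condition \eqref{eq:gor} recovers \cite[Theorem 1.3(3)]{CGW}. For $N=2n$, it replaces the sufficient conditions of \cite[Theorem 1.4(3)]{CGW} by the following.

\begin{thm}\label{thm:C}
Let $T=T_n$ act as above, with $N=2n$. Then $A^T$ is AS Gorenstein if and only if
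\[
(k+1)\max\{2,\gcd(2k+1,n)\}+(2k+1)\gcd(k+1,n)\equiv0\pmod n .
\]
If $n$ is a power of $2$, the only solution is $k=n-1$. If $n=p^a$ for an odd prime $p$, there are exactly $2a+1$ solutions.
\end{thm}

The assertions for powers of $2$ and for odd primes were predicted at the end of \cite{CGW}. We also show that trivial homological determinant implies the AS Gorenstein property when $N$ is odd, and that this implication fails for every even $N\geqslant4$ (Corollary \ref{cor:hdet}). We do not classify actions of non-pointed Hopf algebras; Proposition \ref{prop:nonpointed} is a partial result on their invariants.

\medskip
\noindent\textbf{Organisation of this paper.} Section 2 fixes notation and states the results that we quote. Theorem \ref{thm:A} is proved in Section 3. Section 4 contains the identities needed in Section 5, where we compute the kernels of the skew derivations. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section 6.

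\section{Background and Preliminaries}

An action of a Hopf algebra $H$ on $A$ means a left $H$-module algebra structure. It is \emph{homogeneous} if it preserves degrees, and \emph{inner faithful} if no nonzero Hopf ideal annihilates $A$. For an automorphism $g$, a \emph{$g$-derivation} is a linear map $\delta$ with $\delta(ab)=g(a)\delta(b)+\delta(a)b$. Such a map is determined by its values on $u$ and $v$, and $1-g$ is an example. We write $A^\delta=\ker\delta$.

The algebra $A$ is a noetherian AS regular domain of dimension three \cite{KMP}. It is bigraded by the degrees in $u$ and $v$, and an element of bidegree $(a,b)$ has \emph{weight} $a-b$. Put $z_i=vu-\gamma_iuv$. The defining relations give
\begin{equation}\label{eq:normal}
z_1u=\gamma_2uz_1,\quad vz_1=\gamma_2z_1v,\qquad z_2u=\gamma_1uz_2,\quad vz_2=\gamma_1z_2v .
\end{equation}

Exchanging $\gamma_1$ and $\gamma_2$ exchanges the subscripts $1$ and $2$. Exchanging the names of $u$ and $v$ inverts each $\gamma_i$, rescales each $z_i$, and exchanges $(x_i,g_i)$ with $(y_i,h_i)$. Neither operation changes $N$, $n$, $\langle\rho\rangle$, or $\langle\rho,\rho'\rangle$. The words ``by symmetry'' refer to these operations.

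\begin{lem}[{\cite[Proposition 1.1]{KK}}]\label{lem:aut}
If $(\alpha,\beta)$ is $(0,1)$ or $(2,-1)$, then $\Autgr(A)=\mathrm{GL}(2,\kk)$. Otherwise $\Autgr(A)$ consists of the invertible diagonal matrices, together with the antidiagonal ones when $\beta=-1$.
\end{lem}

Let $H$ be a finite-dimensional pointed Hopf algebra with group of grouplikes $G$, and let
\[
P_g=\{\delta\in H\mid\Delta(\delta)=g\otimes\delta+\delta\otimes1\}.
\]
The Yetter--Drinfeld module $\bigoplus_gP_g/\kk(1-g)$ is the \emph{infinitesimal braiding} of $H$. It is nonzero unless $H=\kk G$. For any braided subspace $Y$ of it, the Nichols algebra $\mathcal B(Y)$ satisfies $|G|\dim\mathcal B(Y)\leqslant\dim H$; see \cite{AS02}. If $Y$ has a basis of elements $\delta_a\in P_{f_a}$ with $f_a\delta_bf_a^{-1}=q_{ab}\delta_b$, we call $(q_{ab})$ its \emph{braiding matrix}.

\begin{thm}\label{thm:pointed}
Keep the notation above.
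\begin{enumerate}
\item \textup{\cite{AS98}} If every $q_{aa}$ has order $n\geqslant2$ and $q_{ab}q_{ba}=1$ for $a\neq b$, then $\dim\mathcal B(Y)=n^{\dim Y}$.
\item \textup{\cite{He}} Suppose that $q_{ab}q_{ba}=q_{aa}^{c_{ab}}$, where $c_{aa}=2$ and $-\operatorname{ord}(q_{aa})<c_{ab}\leqslant0$ for $a\neq b$. If $\mathcal B(Y)$ is finite-dimensional, then $(c_{ab})$ is a Cartan matrix of finite type.
\item \textup{\cite{An,Mo}} If the elements $g$ with $P_g\neq\kk(1-g)$ commute with one another, then $H$ is generated by $G$ and the spaces $P_g$.
\end{enumerate}
\end{thm}

Part (3) is Angiono's theorem \cite{An} when $G$ is abelian. In general, by \cite{Mo}, the link-indecomposable component of $1$ is a Hopf subalgebra which generates $H$ together with $G$. Its grouplikes are generated by the elements named in (3), so Angiono's theorem applies to it.

We detect the AS Gorenstein property with the noncommutative version of Stanley's criterion \cite{St}.

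\begin{thm}[{\cite[Theorem 6.2]{JZ}}]\label{thm:stanley}
A noetherian connected graded PI domain $B$ which is AS Cohen--Macaulay is AS Gorenstein exactly when $\hilb_B(t^{-1})=\pm t^m\hilb_B(t)$ for some $m\in\ZZ$.
\end{thm}

Here AS Cohen--Macaulay means that the local cohomology of $B$ is concentrated in one degree. The hypotheses hold whenever $B$ is a connected graded domain which is free of finite rank over a central graded polynomial subring, because local cohomology can be computed over that subring.

\section{Classification of Actions}

The first step is to find the skew derivations. The calculation in the next lemma follows \cite[Section 3]{CGW}, without the restriction which a Taft algebra places on the order of $g$.

\begin{lem}\label{lem:exist}
Let $g=\diag(\lambda,\mu)$. There is a $g$-derivation $\delta$ of $A$ with $\delta(u)=0$ and $\delta(v)=u$ if and only if $g\in\{g_1,g_2\}$. There is one with $\delta(u)=v$ and $\delta(v)=0$ if and only if $g\in\{h_1,h_2\}$.
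\end{lem}

\begin{proof}
Define $\delta$ on the free algebra. It descends to $A$ precisely when it preserves $\sspan\{r_1,r_2\}$. Since $\delta(r_2)=(1-\alpha\lambda-\beta\lambda^2)u^3$, we need $\lambda^{-1}\in\{\gamma_1,\gamma_2\}$, say $\lambda=\gamma_1^{-1}$. Then
\[
\delta(r_1)=-\mu s\,vu^2+(1+\gamma_2\mu)\,uvu-\gamma_1u^2v .
\]
This is a multiple of $r_2=vu^2-(\gamma_1+\gamma_2)uvu+\gamma_1\gamma_2u^2v$ exactly when $\mu=\gamma_1\gamma_2^{-2}$, that is, when $g=g_1$. The second statement follows by symmetry.
\end{proof}

\begin{lem}\label{lem:unique}
Let $g\in\Autgr(A)$ have finite order, and let $\delta\neq0$ be a degree-preserving $g$-derivation with $g\delta g^{-1}=q\delta$, where $q\neq1$. Then $\gamma_1,\gamma_2$ are roots of unity, $\omega\neq1$, and $\delta\in\cD_g$.
\end{lem}

\begin{proof}
Suppose first that $g$ is diagonal. As $q\neq1$, we have $\delta(u)\in\kk v$ and $\delta(v)\in\kk u$. Since $g$ preserves the bigrading, the two bihomogeneous components of $\delta$ are $g$-derivations. Lemma \ref{lem:exist} gives $\delta\in\cD_g$, and $g$ is one of the matrices \eqref{eq:gh}. It has finite order and is not scalar, which proves the claims about $\gamma_1,\gamma_2,\omega$.

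If $(\alpha,\beta)$ is $(0,1)$ or $(2,-1)$, we may diagonalise $g$ inside $\Autgr(A)$. These algebras have $\omega=1$, so they are excluded by the first paragraph.

By Lemma \ref{lem:aut}, it remains to exclude an antidiagonal $g$ when $\beta=-1$. After rescaling $u$, we have $g(u)=\lambda v$ and $g(v)=\lambda u$. As $g^2$ is scalar, $q=-1$, and so $\delta(u)=pu+p'v$ and $\delta(v)=-p'u-pv$ for some scalars $p,p'$. The coefficient of $u^3$ in $\delta(r_2)$ is $\lambda p-p'$. We may therefore take $p=1$ and $p'=\lambda$. The $g$-derivation $\delta'=\frac12(\delta+1-g)$ then sends $u\mapsto u$ and $v\mapsto-\lambda u$. In the free algebra,
\[
\delta'(r_2)=u^2v+(\lambda^2-\alpha)uvu+\lambda vuv-\lambda^3v^2u .
\]
This involves $u^2v$ but not $vu^2$, so it is not in $\sspan\{r_1,r_2\}$, a contradiction.
\end{proof}

From now on, $\gamma_1,\gamma_2$ are roots of unity and $\omega\neq1$. Thus $N\geqslant3$, and $N=4$ means that $\omega=-1$. The maps $x_i$ raise weight by $2$, the maps $y_i$ lower it by $2$, and
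\begin{equation}\label{eq:xz}
x_i(z_j)=(1-\gamma_j/\gamma_i)u^2 .
\end{equation}
Together with the symmetric formula, this shows that $x_1,x_2,y_1,y_2$ are linearly independent. Conjugation by $\diag(\lambda,\mu)$ multiplies each $x_i$ by $\lambda/\mu$ and each $y_i$ by $\mu/\lambda$. The ratio $\lambda/\mu$ is $\omega$ for $g_1,h_1$ and is $\omega^{-1}$ for $g_2,h_2$. We write $G_0$ for the diagonal subgroup of $G$.

\begin{lem}\label{lem:pairs}
Let $(G,X)$ be admissible. The following hold after relabelling.
\begin{enumerate}
\item If $N\neq4$, then $X$ has basis $\{x_1\}$, $\{x_1,x_2\}$, or $\{x_1,y_1\}$.
\item If $\dim X=1$, then $X$ is spanned by one of the following, where $c\in\kk^\times$:
\[
x_1;\qquad x_1+cy_1\ \ (N=4,\ \gamma_2^2=1);\qquad x_1+cy_2\ \ (N=4,\ \gamma_1\gamma_2=-1).
\]
\item If $G\neq G_0$, then $N=4$, $\gamma_1\gamma_2=1$, and $x_1,y_2\in X$.
\end{enumerate}
\end{lem}

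\begin{proof}
By \eqref{eq:gh}, $g_1\neq g_2$ and $h_1\neq h_2$. Moreover, $g_1=h_1$ if and only if $\gamma_2^2=1$, and $g_1=h_2$ if and only if $\omega=\gamma_1\gamma_2=-1$. If $N\neq4$, conjugation by any matrix in \eqref{eq:gh} has different eigenvalues on the $x_i$ and the $y_j$. Hence $X$ is spanned by a subset of $\{x_1,x_2,y_1,y_2\}$. Parts (1) and (2) follow.

If $G\neq G_0$, then $\gamma_1\gamma_2=1$ by Lemma \ref{lem:aut}. Now $s=\gamma_2^2=\gamma_1^{-2}$, so the four matrices \eqref{eq:gh} are distinct, and we may assume $x_1\in X$. An antidiagonal matrix conjugates $g_1$ to $h_2$ and $\kk x_1$ to $\kk y_2$. Thus $y_2\in X$, which forces $N=4$.
\end{proof}

Given an admissible pair, choose a basis $\delta_1,\dots,\delta_m$ of $X$ consisting of $G_0$-eigenvectors, with $\delta_a\in X_{f_a}$, and define $q_{ab}$ by $f_a\delta_bf_a^{-1}=q_{ab}\delta_b$. Each $q_{aa}$ has order $n$, and $q_{ab}q_{ba}=1$ for $a\neq b$. For $N\neq4$ this follows from Lemma \ref{lem:pairs}(1), and for $N=4$ every $q_{ab}$ is $-1$.

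Let $\widetilde H$ be the smash product of the tensor algebra of $X$ with $\kk G$. It is a pointed Hopf algebra, with $\Delta(\delta_a)=f_a\otimes\delta_a+\delta_a\otimes1$, and it acts on $A$. By the quantum binomial theorem, $\delta_a^n\in P_{f_a^n}$. Direct expansion gives $\delta_a\delta_b-q_{ab}\delta_b\delta_a\in P_{f_af_b}$ for $a\neq b$.

\begin{lem}\label{lem:rels}
There are scalars $\eta_a,\eta_{ab}$ such that, as operators on $A$,
\begin{equation}\label{eq:rels}
\delta_a^n=\eta_a(1-f_a^n),\qquad \delta_a\delta_b-q_{ab}\delta_b\delta_a=\eta_{ab}(1-f_af_b)\quad(a<b).
\end{equation}
\end{lem}

\begin{proof}
We have
\[
x_1^n=0,\qquad x_1x_2-\omega x_2x_1=0,\qquad x_1y_1-\omega^{-1}y_1x_1=\frac{1-g_1h_1}{1-\omega},
\]
and, when $N=4$,
\[
x_1y_2+y_2x_1=\frac{1-g_1h_2}{1-s^{-1}} .
\]
Indeed, the two sides of each identity are skew derivations for the same automorphism. They agree on $u$ and $v$, because $g_1h_1=\diag(\omega,\omega^{-1})$ and $g_1h_2=s^{-1}I$. These identities and their relabellings give \eqref{eq:rels}, using bilinearity of the anticommutator when $N=4$.
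\end{proof}

\begin{defn}\label{def:H}
$H(G,X)$ is the quotient of $\widetilde H$ by the relations \eqref{eq:rels}.
\end{defn}

The relations are skew primitive, so $H(G,X)$ is a pointed Hopf algebra acting on $A$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $(G,X)$ be admissible. The elements $\delta_1^{i_1}\cdots\delta_m^{i_m}g$, with $0\leqslant i_a<n$ and $g\in G$, span $H(G,X)$. Its dimension is therefore at most $n^m|G|$. Let $\overline H$ be its quotient by the largest Hopf ideal annihilating $A$. Then $\overline H$ is pointed with group $G$. The nonzero elements of $X_g$ act on $A_1$ by nondiagonal matrices, so they are not multiples of $1-g$. Thus $X$ embeds in the infinitesimal braiding of $\overline H$, and Theorem \ref{thm:pointed}(1) gives $\dim\overline H\geqslant n^m|G|$. Hence $H(G,X)=\overline H$ acts inner faithfully and has the stated dimension. Admissible pairs exist: one is $(\langle g_1\rangle,\kk x_1)$.

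Conversely, let $H$ be as in the theorem, acting on any noetherian graded down-up algebra, and let $G$ be its group of grouplikes. An element of $P_g$ which annihilates $A$ generates a Hopf ideal annihilating $A$, and so is zero. In particular, $G\leqslant\Autgr(A)$.

If $\delta\in P_g$ commutes with $g$, then $g$ and $\delta$ generate a commutative finite-dimensional Hopf algebra. In characteristic zero this is cosemisimple, so $\delta\in\kk(1-g)$. Therefore $P_g=\kk(1-g)\oplus X_g$, where $X_g$ is the sum of the eigenspaces of conjugation by $g$ with eigenvalue different from $1$. The space $X=\bigoplus X_g$ is the infinitesimal braiding, so it is nonzero. Lemma \ref{lem:unique} yields the conditions on $\gamma_1,\gamma_2$ and identifies $X_g$ with a subspace of $\cD_g$.

Suppose that $N\neq4$, so that $n\geqslant3$, and that $x_1,y_2\in X$. These two elements have braiding matrix
\[
\begin{pmatrix}\omega&\omega^{-1}\\ \omega^{-1}&\omega\end{pmatrix},
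\]
for which $c_{12}=c_{21}=-2$. This contradicts Theorem \ref{thm:pointed}(2). By symmetry $X$ does not contain $\{x_2,y_1\}$ either, and so $(G,X)$ is admissible.

The relations \eqref{eq:rels} hold in $H$, because they are skew primitive and annihilate $A$. We obtain a Hopf algebra map $H(G,X)\to H$ compatible with the actions. It is injective since $H(G,X)$ acts inner faithfully. It is surjective by Theorem \ref{thm:pointed}(3), since the matrices \eqref{eq:gh} commute. Finally, applying this construction to $H(G,X)$ itself returns a pair $(G,X')$ with $X'\supseteq X$, and the dimension formula gives $X'=X$.
\end{proof}

\section{Useful Identities}

We use the description of $A$ as a generalised Weyl algebra from \cite{KMP}. The part of weight zero is the commutative polynomial ring $R=\kk[uv,vu]=\kk[z_1,z_2]$. For $m\geqslant0$, the parts of weight $m$ and $-m$ are $u^mR$ and $v^mR$. Write $\doteq$ for equality up to a nonzero scalar, and set
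\[
\pi_m=\prod_{i=0}^{m-1}(z_1-s^iz_2)\quad(m>0),\qquad \pi_m=1\quad(m\leqslant0).
\]

\begin{lem}\label{lem:gwa}
For $m\geqslant0$, we have $u^mv^m\doteq\pi_m$ and $v^mu^m\doteq\prod_{i=1}^m(z_1-s^{-i}z_2)$. Consequently, in the quotient division ring of $A$,
\[
A=\bigoplus_{m\in\ZZ}u^{-m}\pi_mR .
\]
\end{lem}

\begin{proof}
We have $uv\doteq z_1-z_2$, and \eqref{eq:normal} gives $u^{m-1}(z_1-z_2)\doteq(z_1-s^{m-1}z_2)u^{m-1}$. The first formula follows by induction. The second follows by conjugating the first by $u^m$.
\end{proof}

\begin{lem}\label{lem:xaction}
For $j\geqslant0$ and $l\geqslant1$, we have $x_1(z_1^j)=0$ and
\[
x_1(z_1^jz_2^l)=(1-s)(1+\omega^{-1}+\dots+\omega^{1-l})\,u^2z_1^jz_2^{l-1}.
\]
An element $u^mf\in A$, with $m\in\ZZ$ and $f\in R$, lies in $A^{x_1}$ if and only if $f\in\kk[z_1,z_2^n]$.
\end{lem}

\begin{proof}
Since $g_1(z_i)=\gamma_2^{-2}z_i$, we have $g_1(z_1)u^2=u^2z_1$ and $g_1(z_2)u^2=\omega^{-1}u^2z_2$. The formulae now follow from \eqref{eq:xz} and the Leibniz rule. They show that $R\cap A^{x_1}=\kk[z_1,z_2^n]$. For the last claim, note that $x_1(ua)=\gamma_1^{-1}u\,x_1(a)$, so $a\in A$ is killed by $x_1$ exactly when $ua$ is.
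\end{proof}

\section{The subring of $X$-invariants}

For Taft actions, generators and relations for $A^{x_1}$ were found in \cite[Section 5]{CGW}. We need a basis, for all of our parameters. For $l\in n\ZZ$, put $c(l)=0$ if $N\mid l$ and $c(l)=n-1$ otherwise. For $l\in n\NN$, put
\[
f_l=\begin{cases}(z_1^N-z_2^N)^{l/N}&\text{if }N\mid l,\\ (z_1^n-z_2^n)f_{l-n}&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:basis}
Let $\Sigma=\{(i,j,l)\in\NN^2\times n\NN\mid i\geqslant c(l)\}$. The elements
\[
b_{i,j,l}=u^{i-l}z_1^jf_l,\qquad(i,j,l)\in\Sigma,
\]
form a basis of $A^{x_1}$. The bidegree of $b_{i,j,l}$ is $(i+j,j+l)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:gwa} and \ref{lem:xaction}, the part of $A^{x_1}$ of weight $-m$ is $u^{-m}J_m$, where $J_m=\pi_mR\cap\kk[z_1,z_2^n]$. Let $\phi$ be the automorphism $z_1\mapsto z_1$, $z_2\mapsto\omega z_2$ of $R$, whose fixed ring is $\kk[z_1,z_2^n]$. A fixed polynomial is divisible by $\pi_m$ exactly when it is divisible by the least common multiple of the $\phi$-translates of $\pi_m$.

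For $m\leqslant0$ this least common multiple is $f_0=1$. For $m=aN+b>0$ with $0\leqslant b<N$, we have $\pi_m=f_{aN}\pi_b$. The least common multiple is then $f_{aN}$ if $b=0$, is $f_{aN+n}$ if $b=1$, and is $f_{aN+N}$ if $b\geqslant2$. In every case its subscript is the least $l\in n\NN$ with $l-c(l)\geqslant m$.

The function $l-c(l)$ is increasing, $f_l$ divides $f_{l+n}$, and $f_l$ has leading term $\pm z_2^l$ as a polynomial in $z_2$. Hence the elements $z_1^jf_l$ with $l-c(l)\geqslant m$ form a basis of $J_m$. Now set $i=l-m$.
\end{proof}

Two subrings will be important. If $N\mid m$ then $\pi_m\in\kk[z_1^n,z_2^n]$, so
\[
C_1:=A^{x_1}\cap A^{\rho}=\kk\langle u^N,v^N,z_1,z_2^n\rangle,\qquad
C:=C_1^{\rho'}=\kk\langle u^N,v^N,z_1^n,z_2^n\rangle,
\]
where the brackets denote subalgebras of $A$. By symmetry, $C_1$ is killed by $x_1$ and $y_1$, while $C$ is killed by all four skew derivations.

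\begin{prop}\label{prop:reduce}
Let $H=H(G,X)$. Unless $X=\kk(x_1+cy_2)$ with $c\neq0$, we have $A^H=A^{x_1}\cap A^\Gamma$. This ring is $C_1^G$ in type \textup{II}, and is $C^G$ in type \textup{III}.
\end{prop}

\begin{proof}
There is nothing to prove if $X=\kk x_1$. If $X=\kk(x_1+cy_1)$ with $c\neq0$, then $N=4$ and $g_1=\pm\rho=\rho^{\pm1}$, so $\rho\in G$. Put $C'=C_1$ in this case and in type II, and put $C'=C$ in type III. Then $X$ kills $C'$, and $A^{x_1}\cap A^\Gamma=(C')^G\subseteq A^H$.

It remains to show that a nonzero homogeneous element $a$, killed by $X$ and fixed by $G_0$, lies in $C'$. Let $a^+$ be its component of highest weight, which is also fixed by $G_0$. It is enough to prove $a^+\in C'$, since we may then subtract $a^+$ and repeat. Note that if $x_i+y\in X$ with $y\in\sspan\{y_1,y_2\}$, then $x_i(a^+)=0$. This settles the case $X=\kk(x_1+cy_1)$.

Suppose that $X$ projects onto $\sspan\{x_1,x_2\}$. Then $g_1,g_2\in G_0$, and $a^+$ is killed by $x_1$ and $x_2$. By Lemma \ref{lem:xaction}, $a^+\in u^m\kk[z_1^n,z_2^n]$ for some $m$, so $a^+$ is fixed by $\rho'$. It is then fixed by $g_1g_2^{-1}\rho'=\rho$, and so lies in $C$. The case where $X$ projects onto $\sspan\{y_1,y_2\}$ is symmetric.

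In the remaining case, $\dim X\geqslant2$ and neither projection is onto. As $g_1\neq g_2$ and $h_1\neq h_2$, we must have $X=\sspan\{x_1,y_j\}$ for some $j$. Both $x_1$ and $y_j$ kill $a^+$. Write $a^+=u^mf=v^{-m}f'$ with $f,f'\in R$ homogeneous. By Lemma \ref{lem:xaction} and symmetry, each of $f,f'$ lies in $\kk[z_1,z_2^n]$ or $\kk[z_1^n,z_2]$, and so is an eigenvector of $\phi$. By Lemma \ref{lem:gwa}, one of $f/f'$ and $f'/f$ is a scalar multiple of $\prod(z_1-s^iz_2)$, where $i$ runs over $|m|$ consecutive integers. This product is thus a $\phi$-eigenvector containing the term $z_1^{|m|}$, and so its term linear in $z_2$ vanishes. Hence $\sum s^i=0$, which gives $N\mid m$ and $a^+\in C_1$. If $j=2$, symmetry also gives $a^+\in\kk\langle u^N,v^N,z_1^n,z_2\rangle$, and so $a^+\in C$.
\end{proof}

\section{Properties of the invariant ring $A^H$}

\subsection{The case of a diagonal group}\label{sec:diag}
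In this subsection, $\Gamma$ is any finite diagonal group containing $g_1$, the integers $d,e$ are given by \eqref{eq:de}, and $B=A^{x_1}\cap A^\Gamma$. We prove the four assertions of Theorem \ref{thm:B} for $B$.

By Proposition \ref{prop:basis}, $B$ has the basis $b_{i,j,l}$ indexed by $S=M\cap\Sigma$, where
\[
M=\{(i,j,l)\in\ZZ^2\times n\ZZ\mid\chi^{i-l}{\det}^{j+l}=1\text{ on }\Gamma\}.
\]
Since $\chi$ and $\det$ generate the character group of $\Gamma$, the lattice $M$ has index $|\Gamma|$ in $\ZZ^2\times n\ZZ$. It always contains the vector $\nu=(n,-n,n)$.

\begin{lem}\label{lem:proj}
As $(i,j,l)$ runs over $M$, the values of $l$ form $n\ZZ$ and those of $j$ form $d\ZZ$. The values of $i$ subject to $N\mid l$ form $e\ZZ$. If $N$ is even, the values of $i$ subject to $N\nmid l$ form $n+e\ZZ=-n+e\ZZ$.
\end{lem}

\begin{proof}
A character of $\Gamma$ lies in the group generated by some given characters exactly when it is trivial on their common kernel. A value $j$ occurs if and only if $\det^j\in\langle\chi,\det^n\rangle$. The common kernel here has order $d$, and $\det$ is faithful on it. Similarly, $i$ occurs with $N\mid l$ if and only if $\chi^i\in\langle\chi^N,\det\rangle$. This common kernel has order $e$, and $\chi$ is faithful on it. The other claims follow from $\nu\in M$ and $e\mid N$.
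\end{proof}

Fix a common multiple $L$ of $|\Gamma|$ and the orders of $\gamma_1,\gamma_2$.

\begin{lem}\label{lem:CM}
$B$ is free of finite rank over the central polynomial subring $P=\kk[u^L,z_1^L,v^L]$. In particular, $B$ is noetherian, PI, and AS Cohen--Macaulay of dimension three.
\end{lem}

\begin{proof}
By \eqref{eq:normal}, $z_1^L$ is central and $u^L$ commutes with $R$. Hence $u^L$ is central by Lemma \ref{lem:gwa}, and $v^L$ is central by symmetry. We have $v^L\doteq u^{-L}f_L$. Up to nonzero scalars, multiplication by $u^L$, $z_1^L$, or $v^L$ therefore adds $L$ to the corresponding subscript of $b_{i,j,l}$. Since $c(l)$ is constant on each of the finitely many cosets of $L\ZZ^3$ in $M$, each coset meets $S$ in a translate of $L\NN^3$.
\end{proof}

\begin{prop}\label{prop:comm}
$B$ is commutative if and only if $N$ is odd or $-I\in\Gamma$.
\end{prop}

\begin{proof}
We may invert the central elements $u^L$ and $z_1^L$. The resulting ring is generated by $\theta=z_1^{-n}z_2^n$ and the $\Gamma$-invariant monomials $u^mz_1^j$ with $m,j\in\ZZ$. We have $\theta u=s^{-n}u\theta$. Two such monomials $u^mz_1^j$ and $u^{m'}z_1^{j'}$ commute exactly when $\gamma_2^{D}=1$, where $D=jm'-j'm$. Their invariance under $g_1$ says that
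\begin{equation}\label{eq:g1inv}
\gamma_1^m\gamma_2^{2j}=1=\gamma_1^{m'}\gamma_2^{2j'} .
\end{equation}

If $N$ is odd, then $\theta$ is central, and \eqref{eq:g1inv} gives $\gamma_1^D=\gamma_2^{2D}=1$. Thus $s^{2D}=1$, so $s^D=1$ and $\gamma_2^D=1$.

If $N$ is even, then $\theta u=-u\theta$, so commutativity requires every exponent $m$ to be even. This is also sufficient: raising the two expressions in \eqref{eq:g1inv} to the powers $m'/2$ and $m/2$ and dividing gives $\gamma_2^D=1$. Finally, every $m$ is even exactly when each character $\chi^m\det^j$ of the diagonal torus which is trivial on $\Gamma$ is trivial on $-I$. This means that $-I\in\Gamma$.
\end{proof}

Let $p_1,p_2,p_3$ be the least positive integers for which $(p_1,0,0)$, $(0,p_2,0)$, $(0,0,p_3)$ lie in $S$. Note that $N\mid p_3$. Put $\Lambda=p_1\ZZ\times p_2\ZZ\times p_3\ZZ$ and $\Lambda_+=\Lambda\cap\NN^3$. Each coset of $\Lambda$ in $M$ meets $S$ in $\sigma+\Lambda_+$ for a unique $\sigma$. If $\mathcal F$ is the finite set of these $\sigma$, then the bigraded Hilbert series of $B$ is
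\begin{equation}\label{eq:hilb}
\frac{F(U,V)}{(1-U^{p_1})(1-(UV)^{p_2})(1-V^{p_3})},\qquad F(U,V)=\sum_{(i,j,l)\in\mathcal F}U^{i+j}V^{j+l}.
\end{equation}

\begin{prop}\label{prop:reg}
$B$ has finite global dimension if and only if $N$ is odd and $|\Gamma|=de$. In this case $B=\kk[u^e,z_1^d,v^n]$.
\end{prop}

\begin{proof}
If $N$ is odd, Lemma \ref{lem:proj} gives $M\subseteq e\ZZ\times d\ZZ\times n\ZZ$, with equality exactly when $|\Gamma|=de$. When equality holds, Propositions \ref{prop:basis} and \ref{prop:comm} show that $B$ is the stated polynomial ring.

Conversely, suppose that $B$ has finite global dimension. Then the trivial module has a finite bigraded free resolution, so \eqref{eq:hilb} is the reciprocal of a polynomial. Thus $F$ divides the denominator, and $F=F_1(U)F_2(UV)F_3(V)$, where $F_a(t)$ divides $1-t^{p_a}$ and $F_a(0)=1$. The minimality of $p_1$ and $p_3$ gives $F(U,0)=F(0,V)=1$. Hence $F=F_2(UV)$. Since $F_2(1)=|\mathcal F|\neq0$, we have $\deg F_2<p_2$.

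Every element of $\mathcal F$ therefore has the form $(l,j,l)$ with $j+l<p_2$. Subtracting $(l/n)\nu$ shows that $(0,j+l,0)\in S$, so $j=l=0$. Hence $M=\Lambda$. As $\nu\in M$, we get $N\mid p_3\mid n$, so $N$ is odd. Lemma \ref{lem:proj} now gives $M=e\ZZ\times d\ZZ\times n\ZZ$.
\end{proof}

The next proof is modelled on Stanley's description of the canonical module of a normal semigroup ring by interior points \cite{St}. When $N$ is even, the function $c(l)$ moves one wall of the cone, and this is what replaces $e$ by $e^*$.

\begin{prop}\label{prop:gor}
$B$ is AS Gorenstein if and only if \eqref{eq:gor} holds.
\end{prop}

\begin{proof}
Give $(i,j,l)$ the degree $i+2j+l$. Setting $U=V=t^{-1}$ in \eqref{eq:hilb} shows that $-\hilb_B(t^{-1})$ is the generating function, by degree, of
\[
S'=\bigsqcup_{\sigma\in\mathcal F}\big((p_1,p_2,p_3)-\sigma+\Lambda_+\big)=\{(i,j,l)\in M\mid i>-c(l),\ j>0,\ l>0\}.
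\]
Since $c(l)\leqslant c(l')+c(l+l')$, we have $S'+S\subseteq S'$. If the generating function of $S'$ is $t^m\hilb_B(t)$, choose $\kappa'\in S'$ of degree $m$. Counting in each degree gives $S'=\kappa'+S$. By Theorem \ref{thm:stanley} and Lemma \ref{lem:CM}, it follows that $B$ is AS Gorenstein if and only if $S'$ is a translate of $S$.

Put $r=0$ if $N$ is odd. If $N$ is even, put $r=n-1$ when $e=1$, and $r=n$ when $e>1$. By Lemma \ref{lem:proj}, the sets $S$ and $S'$ are cut out of $M$ by the following inequalities:
\[
\begin{array}{c|c|c|c}
 &\text{always}&\text{if }N\mid l&\text{if }N\nmid l\\ \hline
S& j\geqslant0,\ l\geqslant0& i\geqslant0& i\geqslant r\\
S'& j\geqslant d,\ l\geqslant n& i\geqslant e& i\geqslant e-r
\end{array}
\]
The last column is absent when $N$ is odd. Each bound is attained: Lemma \ref{lem:proj} supplies a point of $M$ with the required coordinate, and the other coordinates can be increased using $\Lambda$. The coordinatewise minimum of $S$ is thus $0$, and that of $S'$ is
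\[
\kappa=(e-r,\,d,\,n).
\]
So if $S'$ is a translate of $S$, then $S'=\kappa+S$ and $\kappa\in M$.

Conversely, suppose that $\kappa\in M$. When $N$ is odd, the table gives $\kappa+S=S'$ at once. When $N$ is even, adding $\kappa$ interchanges the cases $N\mid l$ and $N\nmid l$. It turns $i\geqslant0$ into $i\geqslant e-r$ and turns $i\geqslant r$ into $i\geqslant e$, so again $\kappa+S=S'$.

In all cases $e-r-n=e^*-N$. Hence $\kappa\in M$ says that $\chi^{e^*-N}\det^{d+n}=1$ on $\Gamma$, which is \eqref{eq:gor}.
\end{proof}

\subsection{The remaining cases when $N=4$}
Two families are not covered by Proposition \ref{prop:reduce} and Section \ref{sec:diag}.

\begin{prop}\label{prop:mixed}
Theorem \ref{thm:B} holds when $X=\kk\delta$, where $\delta=x_1+cy_2$ and $c\neq0$.
\end{prop}

\begin{proof}
Here $N=4$ and $\gamma_1\gamma_2=-1$, so $\gamma_1^4=\gamma_2^4=-1$. Put $g=g_1=h_2=\gamma_1^{-1}\diag(1,-1)$. Then $g^2$ is a scalar of order $4$ and $g^4=-I$. Since $G=\Gamma$ is diagonal and normalises $\kk\delta$, its elements have the form $\diag(\lambda,\pm\lambda)$. It is therefore generated by $g$ and its scalar subgroup, whose order we write as $4a$. Thus $B=A^{x_1}\cap A^G$ and $A^H$ are the parts in degrees divisible by $4a$ of
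\[
E=A^{x_1}\cap A^g\qquad\text{and}\qquad E'=A^\delta\cap A^g,
\]
respectively.

The element $b_{i,j,l}$ is fixed by $g$ exactly when $i-l\equiv2(j+l)\pmod 8$; recall that $l$ is even. If $j$ is even, such an element lies in $C$. If $j$ is odd, then $i-l\equiv2\pmod4$, so $i\geqslant2$ when $4\mid l$ and $i\geqslant4$ otherwise. In that case $(i-2,j-1,l)\in\Sigma$ and $b_{i,j,l}\doteq u^2z_1b_{i-2,j-1,l}$. Hence
\[
E=C^g\oplus u^2z_1C^g .
\]

By Lemma \ref{lem:xaction} and symmetry, $w=\delta(z_1z_2)$ is a combination of $u^2z_1$ and $v^2z_2$ with nonzero coefficients. It is fixed by $g$, and $\delta(w)=0$ because $\delta^2\in\kk(1-g^2)$. So $C^g+wC^g\subseteq E'$. The highest weight component of a homogeneous element of $E'$ lies in $E$, and can be cancelled by subtracting an element of $C^g+wC^g$ with the same highest component. Induction on the highest weight gives
\[
E'=C^g\oplus wC^g ,
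\]
the sum being direct because the corresponding sum for $E$ is.

It follows that $E'\cong E$ as graded right $C^g$-modules, and hence $A^H\cong B$ as graded $P$-modules. Lemma \ref{lem:CM}, Theorem \ref{thm:stanley}, and Proposition \ref{prop:gor} now prove parts (1) and (4).

By Proposition \ref{prop:comm}, $E$ is commutative. So $u^2z_1$ centralises $C^g$, and by symmetry so does $v^2z_2$. Thus $E'=C^g[w]$ is commutative, proving (2). Finally, $g$ acts as $-1$ on the four generators of $C$. Therefore $A^H$ contains the part of $C$ of degree $8a$, whose dimension is $(2a+1)^2\geqslant9$. A polynomial ring on three generators with degrees divisible by $4a$ has dimension at most $6$ in that degree. So $A^H$ is not AS regular, proving (3).
\end{proof}

\begin{prop}\label{prop:flip}
Theorem \ref{thm:B} holds when $G$ is not diagonal.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pairs}(3), we are in type III, with $N=4$ and $\gamma_1\gamma_2=1$. Thus $A^H=C^G$ and $-I=\rho^2\in\Gamma$, and \eqref{eq:gor} says that $\det^4=1$ on $G$. Since $\gamma_i^8=1$, the ring $C$ is commutative. Writing $\xi_1,\dots,\xi_4$ for $u^4,v^4,z_1^2,z_2^2$, it is the coordinate ring of the quadric cone $Y$ defined by
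\[
Q=\xi_1\xi_2-c(\xi_3^2-\xi_4^2)
\]
for some $c\neq0$. Hence $C^G$ is commutative and Cohen--Macaulay of dimension three.

A matrix $g=\diag(\lambda,\mu)$ acts on the $\xi_i$ with eigenvalues $\lambda^4,\mu^4,\det(g)^2,\det(g)^2$. An antidiagonal $g$ interchanges $\kk\xi_1$ with $\kk\xi_2$ and $\kk\xi_3$ with $\kk\xi_4$. As $g^2=-\det(g)I$, its eigenvalues on the $\xi_i$ are $\pm\det(g)^2$, each twice. In both cases the determinant on the $\xi_i$ is $\det(g)^8$, and $Q$ is multiplied by $\det(g)^4$. The canonical module of $C$ is generated by the residue of $d\xi_1\wedge\dots\wedge d\xi_4/Q$, and $g$ multiplies this generator by $\det(g)^4$.

No element acting nontrivially on $Y$ fixes a divisor pointwise. For diagonal $g$, the fixed locus lies in $\xi_3=\xi_4=0$ if $\det(g)^2\neq1$, and in $\xi_1=\xi_2=0$ otherwise. Each of these planes meets $Y$ in a curve. An antidiagonal $g$ with a nonzero fixed point is an orthogonal involution. Its fixed plane is nondegenerate, and so again meets $Y$ in a curve.

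Thus $Y\to Y/G$ is \'etale in codimension one, and we conclude as in Watanabe's theorem \cite{Wa}. The canonical module of $C^G$ is the invariant part of that of $C$, and a generator of the former would generate the latter. Hence $C^G$ is Gorenstein exactly when $\det^4=1$ on $G$. If $C^G$ were regular, purity of the branch locus would make $Y$ smooth, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Outside the cases of Propositions \ref{prop:mixed} and \ref{prop:flip}, the group $\Gamma$ is diagonal and $A^H=A^{x_1}\cap A^\Gamma$ by Proposition \ref{prop:reduce}. Apply Lemma \ref{lem:CM} and Propositions \ref{prop:comm}, \ref{prop:reg}, and \ref{prop:gor}. For the last sentence of (2), note that if $\dim X\geqslant2$ and $N$ is even, then $-I=\rho^n\in\Gamma$.
\end{proof}

\subsection{Taft algebras}
The following proof also lists the AS Gorenstein cases for every $n$.

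\begin{proof}[Proof of Theorem \ref{thm:C}]
The group $\Gamma=\langle g_1\rangle$ has order $n$, with $\chi(g_1)=\omega^{k+1}$ and $\det(g_1)=\omega^{2k+1}$. So $d=\gcd(k+1,n)$ and $e=\gcd(2k+1,n)$, and \eqref{eq:gor} is the stated congruence.

We claim that its solutions correspond bijectively to the pairs $(d,e)$ of positive integers with
\begin{equation}\label{eq:count}
de\mid n\qquad\text{and}\qquad\gcd(e^*+2d,\,n/d)=1,\qquad\text{where }e^*=\max\{e,2\}.
\end{equation}
Since $k+1$ and $2k+1$ are coprime, we always have $de\mid n$. Writing $k+1=dk'$, the congruence becomes
\[
(e^*+2d)k'\equiv1\pmod{n/d}.
\]
So a solution yields a pair satisfying \eqref{eq:count}, and that pair determines $k$. Conversely, given such a pair, solve for $k'$ and let $k\equiv dk'-1\pmod n$. Then $\gcd(k+1,n)=d$. Also, $2k+1$ is coprime to $d$ and is congruent to $-e^*k'$ modulo $n/d$, so $\gcd(2k+1,n)=\gcd(e^*,n/d)$. This equals $e$: that is clear if $e>1$, and if $e=1$ then \eqref{eq:count} makes $n/d$ odd. The claim follows.

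If $n$ is a power of $2$, then $e^*+2d$ is even, so $d=n$ and $k=n-1$. If $n=p^a$ with $p$ odd, the pairs satisfying \eqref{eq:count} are the pairs of divisors of $n$ with $d=1$ or $e=1$. There are $2a+1$ of these.
\end{proof}

\begin{example}
For $n=12$, the pairs \eqref{eq:count} are $(2,3)$, $(4,1)$, $(1,3)$, $(4,3)$, $(12,1)$. They give $k=1,3,4,7,11$. These are the values in the table of \cite[Section 6]{CGW}, of which only the last is covered by \cite[Theorem 1.4]{CGW}.
\end{example}

\subsection{Further consequences}
The homological determinant is an algebra map $H\to\kk$. It equals $\det^2$ on $G$ \cite{KK}, and it vanishes on $X$ because $q_{aa}\neq1$. It is therefore trivial exactly when $\det^2=1$ on $G$. One Taft action for which it is trivial but $A^T$ is not AS Gorenstein, with $N=4$, appears in \cite{CGW}.

\begin{cor}\label{cor:hdet}
If $N$ is odd and $H=H(G,X)$ acts with trivial homological determinant, then $A^H$ is AS Gorenstein. For every even $N\geqslant4$ there is a counterexample to this implication.
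\end{cor}

\begin{proof}
Let $N$ be odd. In type III, \eqref{eq:gor} reads $\det^{2n}=1$, which holds on $G$, $\rho$, and $\rho'$. In the other types, $\det^2=1$ on $\Gamma$, so $d=1$. Also $\gamma_2^4=1$, so $\rho^4=g_1^4\in G$ and $e=N$. Now \eqref{eq:gor} reads $\det^{n+1}=1$, which holds.

Let $N=2n$ and $X=\kk x_1$. If $n$ is even, take $\gamma_2=1$ and $G=\langle\diag(\zeta,-\zeta^{-1})\rangle$, where $\zeta^2=s$. Then $g_1=\rho\in G$, $d=1$, and $e=N$, but $\det^{n+1}\neq1$. If $n$ is odd, take $\gamma_2=-1$, so that $g_1=-\rho$ has order $n$, and let $G=\langle g_1,\diag(-1,1)\rangle$. Then $d=1$ and $e=n$, and \eqref{eq:gor} fails at $\diag(-1,1)$. In both cases $\det^2=1$ on $G$.
\end{proof}

When $N$ is odd, part of Theorem \ref{thm:B} extends beyond the pointed case.

\begin{prop}\label{prop:nonpointed}
Let $N$ be odd, and let $H$ be any finite-dimensional Hopf algebra acting inner faithfully and homogeneously on $A$. If $P_g\neq\kk(1-g)$ for some grouplike $g\in H$, then $A^H$ is a commutative normal Cohen--Macaulay domain.
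\end{prop}

\begin{proof}
As in the proofs of Theorem \ref{thm:A} and Lemma \ref{lem:pairs}(1), we may assume that $H$ contains elements acting as $g_1$ and $x_1$. Then $A^H\subseteq B=A^{x_1}\cap A^{g_1}$. By Section \ref{sec:diag}, $B$ is commutative and Cohen--Macaulay. It is the algebra of the saturated semigroup $M\cap\NN^3$, so it is normal.

The domain $A$ is finite over its centre, and that centre is integrally closed by \cite{SZ}. Etingof's theorem \cite{Et} states that such an $H$-module algebra is integral over its central invariants. Hence $B$ is finite over $A^H$. Since $H$ acts $A^H$-linearly on the domain $A$, we have $A^H=B\cap\operatorname{Frac}(A^H)$, so $A^H$ is normal. The normalised field trace then makes $A^H$ a module direct summand of $B$, and so $A^H$ is Cohen--Macaulay.
\end{proof}

\end{document}
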